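\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Parameter Space of the Gauss Hypergeometric Covariance Kernel: a Short Proof from a Differential Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Emery and Alegr\'ia on the validity of the Gauss hypergeometric covariance kernel in $\mathbb{R}^d$, for every dimension and over the whole parameter space. The difficulty is to show that the spectral density, a ${}_1F_2$ function, is nonnegative. The known proof expands this function in squared Bessel functions and determines the signs of infinitely many ${}_4F_3$ coefficients. Here, these steps are replaced by one identity, derived from the differential equation of ${}_1F_2$, and by Rolle's theorem. The spectral representation of the kernel is obtained from Gauss's summation formula.
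\end{abstract}

\section{Introduction}

Covariance kernels with a compact support lead to sparse matrices, which makes spatial prediction feasible for large data sets \citep{furrer}. Their construction is delicate, since a kernel is admissible only if its Fourier transform is nonnegative, and the transform of a compactly-supported function tends to oscillate. \cite{EA} introduced a four-parameter family, the Gauss hypergeometric kernels, that contains the spherical, Askey and generalized Wendland models; see \cite{bevilacqua} for later developments. Their main result (Theorem 1 in their paper and below) gives conditions under which these kernels are valid covariances in $\mathbb{R}^d$.

The hard part of that result, the nonnegativity of a ${}_1F_2$ function, is quoted from \citet[Theorem 4.2]{CCY}, whose proof has two stages. A polygonal region of parameters is covered by an earlier theorem of \cite{CY}, for which \cite{KSW} found a simpler argument. In the remaining region, which has a curved boundary, the function is expanded in squared Bessel functions following \cite{gasper}. The coefficients are terminating ${}_4F_3$ series, which are converted into ${}_7F_6$ series by Whipple's transformation and then estimated in two cases, one of them by induction. As reported by \cite{castillo}, the inductive case was repaired in a 2026 correction that leaves the statement unchanged. The later treatments by \cite{KSW} and \cite{CC} refer to \cite{CCY} for the curved region, and I know of no other proof that covers it.

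This paper proves the theorem with no Bessel expansion, no hypergeometric transformation and no prior positivity result. The tool is a quadratic form in the ${}_1F_2$ function and its first two derivatives, which is nonpositive wherever the function vanishes. The use of such a form to exclude zeros of solutions of third-order equations is classical and goes back to \cite{mammana}; see also \cite{lazer}. The constant $\lambda$ in the form was suggested by the order of the Bessel functions chosen by \cite{CCY}. What is new, to my knowledge, is the identity \eqref{identity} and the argument that deduces positivity from it. Section \ref{kernel} defines the kernel and states the results, and Section \ref{conclusions} concludes. Two lemmas are stated in Appendix \ref{appA}, and all the proofs are given in Appendix \ref{appB}.

\section{The Gauss hypergeometric covariance kernel}
\label{kernel}

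\subsection{Notation}

With $(x)_j=\Gamma(x+j)/\Gamma(x)$, the two hypergeometric series needed are
\begin{equation*}
{}_1F_2(A;B,C;x)=\sum_{j=0}^{+\infty}\frac{(A)_j}{(B)_j(C)_j}\frac{x^j}{j!},
\qquad
{}_2F_1(A,B;C;x)=\sum_{j=0}^{+\infty}\frac{(A)_j(B)_j}{(C)_j}\frac{x^j}{j!},
\end{equation*}
where $A,B,C>0$. The first is an entire function of $x$. If $C>A+B$, the second is continuous on $[0,1]$ and satisfies Gauss's formula \citep[formula 15.4.20]{olver}:
\begin{equation}
\label{gauss}
{}_2F_1(A,B;C;1)=\frac{\Gamma(C)\Gamma(C-A-B)}{\Gamma(C-A)\Gamma(C-B)}.
\end{equation}

The Fourier transform in $\mathbb{R}^d$, $d\geq 1$, is $\widehat{F}(\boldsymbol u)=\int_{\mathbb{R}^d} e^{-2\pi \mathrm{i}\langle\boldsymbol u,\boldsymbol h\rangle}F(\boldsymbol h)\,\mathrm{d}\boldsymbol h$. If $F(\boldsymbol h)=f(\|\boldsymbol h\|^2/a^2)$ is integrable and vanishes outside the ball of radius $a$, then
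\begin{equation}
\label{radial}
\widehat F(\boldsymbol u)=\pi^{\frac d2}a^d\sum_{j=0}^{+\infty}\frac{(-1)^j(\pi a\|\boldsymbol u\|)^{2j}}{j!\,\Gamma(j+\frac d2)}\int_0^1x^{j+\frac d2-1}f(x)\,\mathrm{d}x .
\end{equation}
This is the usual formula for the transform of a radial function \citep[Chapter IV, Theorem 3.3]{SW}, with its uniformly convergent Bessel series (cosine series if $d=1$) integrated term by term.

\subsection{Analytic expressions and parameter space}

Let $a>0$ and $\beta,\gamma>\alpha>\frac d2$, and put $\omega=\beta+\gamma-\alpha-\frac d2$. The Gauss hypergeometric kernel is zero for $\|\boldsymbol h\|\geq a$ and is given, for $\|\boldsymbol h\|<a$, by
\begin{equation}
\label{G}
G_d(\boldsymbol h)=\frac{\Gamma(\beta-\frac d2)\Gamma(\gamma-\frac d2)}{\Gamma(\omega)\Gamma(\alpha-\frac d2)}\left(1-\frac{\|\boldsymbol h\|^2}{a^2}\right)^{\omega-1}{}_2F_1\left(\beta-\alpha,\gamma-\alpha;\omega;1-\frac{\|\boldsymbol h\|^2}{a^2}\right).
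\end{equation}
Also define, for $\boldsymbol u\in\mathbb{R}^d$,
\begin{equation}
\label{Gtilde}
\widetilde G_d(\boldsymbol u)=\frac{\pi^{\frac d2}a^d\,\Gamma(\alpha)\Gamma(\beta-\frac d2)\Gamma(\gamma-\frac d2)}{\Gamma(\alpha-\frac d2)\Gamma(\beta)\Gamma(\gamma)}\,{}_1F_2\left(\alpha;\beta,\gamma;-(\pi a\|\boldsymbol u\|)^2\right).
\end{equation}

\begin{theorem}[Parameter space; \citealp{EA}]
\label{main}
Let $d$ be a positive integer and suppose that
\begin{itemize}
\item $a>0$;
\item $\alpha>\frac d2$;
\item $2(\beta-\alpha)(\gamma-\alpha)\geq\alpha$;
\item $2(\beta+\gamma)\geq6\alpha+1$.
\end{itemize}
Then $G_d$ is a continuous positive semidefinite kernel in $\mathbb{R}^d$ with $G_d(\boldsymbol 0)=1$. Its spectral density is $\widetilde G_d$, which is nonnegative and integrable.
\end{theorem}

The last two conditions can be written as $\tau\geq0$ and $\sigma\geq0$, where
\begin{equation}
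\label{slack}
\tau=(\beta-\alpha)(\gamma-\alpha)-\frac\alpha2,\qquad \sigma=\beta+\gamma-3\alpha-\frac12 .
\end{equation}
They force $\beta-\alpha$ and $\gamma-\alpha$ to have a positive product and a positive sum. Hence $\beta,\gamma>\alpha$, and \eqref{G} and \eqref{Gtilde} are well defined.

\subsection{Sign of the spectral density}

Throughout the rest of the paper, $y(z)={}_1F_2(\alpha;\beta,\gamma;-z)$. The core of Theorem \ref{main} is the following inequality, due to \cite{CCY} and proved anew in Appendix \ref{appB}.

\begin{theorem}[Nonnegativity]
\label{positive}
If $\alpha>\frac12$, $\sigma\geq0$ and $\tau\geq0$, then $y\geq0$ on $[0,+\infty[$.
\end{theorem}

The proof studies the function
\begin{equation}
\label{E}
E=y^2+\lambda yy'-zy'^2+2zyy'',\qquad \lambda=2\alpha+1+\sigma .
\end{equation}
At a zero of $y$, one has $E=-zy'^2\leq0$. On the other hand, $E$ satisfies a first-order equation whose right-hand side is a sum of two terms, proportional to $\sigma$ and to $\tau$ (Lemma \ref{differential}). The two conditions of Theorem \ref{main} enter in this way.

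\begin{remark}
To see where \eqref{E} comes from, write $y=w^2$ on an interval where $y>0$. Then $E=w^3(4zw''+2\lambda w'+w)$, and the last factor is a form of Bessel's operator. Thus $E$ measures how far $y$ is from a squared Bessel function. It vanishes identically for the spherical kernels, for which $\beta=\alpha+\frac12$, $\gamma=2\alpha$ and $\sigma=\tau=0$.
\end{remark}

\section{Concluding remarks}
\label{conclusions}

The validity of the Gauss hypergeometric kernel follows from Gauss's formula and from the differential equation of its spectral density, by elementary calculus. The proof includes the boundary of the parameter space, where the spherical kernels and the extremal Askey and Wendland kernels lie. A small change extends Theorem \ref{positive} to every $\alpha>0$ (Remark \ref{small}). This extension is not needed for Theorem \ref{main}, but it completes the nonnegativity criterion that \cite{EA} invoke in their multivariate constructions, which are not revisited here. The strict positivity that \cite{CCY} also establish at most boundary points is not part of Theorem \ref{main} and is not addressed.

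\appendix
\section*{Appendices}

\section{Technical lemmas}
\label{appA}

\begin{lemma}[Fourier pair]
\label{fourier}
Let $a>0$, $\beta,\gamma>\alpha>0$ and $\omega=\beta+\gamma-\alpha-\frac d2>0$. Put
\begin{equation*}
f(x)=\frac{(1-x)^{\omega-1}}{\Gamma(\omega)}\,{}_2F_1(\beta-\alpha,\gamma-\alpha;\omega;1-x),\qquad 0<x<1,
\end{equation*}
and $f(x)=0$ for $x\geq1$. Then $F(\boldsymbol h)=f(\|\boldsymbol h\|^2/a^2)$ is nonnegative and integrable in $\mathbb{R}^d$, and
\begin{equation*}
\widehat F(\boldsymbol u)=\frac{\pi^{\frac d2}a^d\,\Gamma(\alpha)}{\Gamma(\beta)\Gamma(\gamma)}\,y\left((\pi a\|\boldsymbol u\|)^2\right).
\end{equation*}
\end{lemma}

\begin{lemma}[Differential identity]
\label{differential}
Let $\alpha,\beta,\gamma>0$ and $k=2\alpha+\frac\sigma2$. The function \eqref{E} satisfies $E(0)=\tau/(\beta\gamma)$ and
\begin{equation}
\label{identity}
zE'+kE=\frac\sigma2\left(y^2+\lambda yy'+zy'^2\right)-2\tau yy'.
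\end{equation}
\end{lemma}

\section{Proofs}
\label{appB}

\begin{proof}[Proof of Lemma \ref{fourier}]
The series defining $f$ has positive terms, so it can be integrated term by term. For $s=j+\frac d2$ with $j=0,1,\ldots$, the beta integral and \eqref{gauss} give
\begin{equation*}
\int_0^1x^{s-1}f(x)\,\mathrm{d}x=\frac{\Gamma(s)}{\Gamma(\omega+s)}\,{}_2F_1(\beta-\alpha,\gamma-\alpha;\omega+s;1)=\frac{\Gamma(j+\frac d2)\,\Gamma(\alpha+j)}{\Gamma(\beta+j)\,\Gamma(\gamma+j)},
\end{equation*}
because $\omega+s=\beta+\gamma-\alpha+j$. The case $j=0$ shows that $F$ is integrable, and substitution into \eqref{radial} gives $\widehat F$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{differential}]
The definitions of $\sigma$, $\tau$, $\lambda$ and $k$ imply
\begin{equation}
\label{relations}
\beta+\gamma=k+\frac\lambda2,\qquad \beta\gamma=\alpha\lambda+\tau .
\end{equation}
As $y(0)=1$ and $y'(0)=-\alpha/(\beta\gamma)$, the second relation gives $E(0)=\tau/(\beta\gamma)$. The Taylor coefficients $c_j$ of $y$ satisfy $(j+1)(j+\beta)(j+\gamma)c_{j+1}+(j+\alpha)c_j=0$, which amounts to
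\begin{equation}
\label{ode}
z^2y'''+(\beta+\gamma+1)zy''+(z+\beta\gamma)y'+\alpha y=0 .
\end{equation}
Differentiating \eqref{E}, one finds $E'=2yy'+(\lambda-1)y'^2+(\lambda+2)yy''+2zyy'''$. Multiply by $z$, eliminate $z^2y'''$ with \eqref{ode} and use the first relation in \eqref{relations}:
\begin{equation*}
zE'=(\lambda-1)zy'^2-2kzyy''-2\beta\gamma\,yy'-2\alpha y^2 .
\end{equation*}
Adding $kE$ cancels the term in $y''$:
\begin{equation*}
zE'+kE=(k-2\alpha)y^2+(k\lambda-2\beta\gamma)yy'+(\lambda-1-k)zy'^2 .
\end{equation*}
This is \eqref{identity}, since $k-2\alpha=\lambda-1-k=\frac\sigma2$ and $k\lambda-2\beta\gamma=\frac\sigma2\lambda-2\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Increasing $\gamma$ strictly increases both $\sigma$ and $\tau$, and $y(z)$ is continuous in $\gamma$ for each $z$. One may therefore assume $\sigma>0$ and $\tau>0$. Since $y(0)=1$, it suffices to show that $y$ has no positive zero. With $\mu=\lambda-4\tau/\sigma<\lambda$, the identity \eqref{identity} reads
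\begin{equation}
\label{key}
(z^kE)'=\frac\sigma2\,z^{k-1}\left(y^2+\mu yy'+zy'^2\right),\qquad z>0 .
\end{equation}

\emph{Case $\mu\leq0$.} Let $H=z^kE+\frac14\sigma|\mu|\,z^{k-1}y^2$. As $k>2\alpha>1$, one has $H(0)=0$ and, by \eqref{key},
\begin{equation*}
H'=\frac\sigma2\,z^{k-1}\left(y^2+zy'^2\right)+\frac{\sigma|\mu|}4(k-1)z^{k-2}y^2\geq0,
\end{equation*}
with strict inequality for small $z>0$. Hence $H>0$ on $]0,+\infty[$. A positive zero of $y$ would give $H=-z^{k+1}y'^2\leq0$, so there is none.

\emph{Case $\mu>0$.} Suppose that $y$ has a positive zero. Since $E\leq0$ there and $E(0)>0$, the function $E$ has a first positive zero $z_0$. On $[0,z_0[$, $E$ is positive, so $y$ does not vanish and $v=-y'/y$ is smooth. As $y''=(v^2-v')y$, the inequality $E>0$ becomes
\begin{equation}
\label{riccati}
2zv'<1-\lambda v+zv^2,\qquad 0\leq z<z_0 .
\end{equation}
In particular, $v(0)<1/\lambda$. The function $z^kE$ vanishes at $0$ and at $z_0$. By Rolle's theorem and \eqref{key}, there exists $z_1\in\,]0,z_0[$ such that $v_1=v(z_1)$ satisfies
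\begin{equation*}
1-\mu v_1+z_1v_1^2=0 .
\end{equation*}
It follows that $v_1\geq1/\mu>1/\lambda>v(0)$. Let $z_2\in\,]0,z_1]$ be the first point at which $v$ reaches the value $v_1$. Then $v'(z_2)\geq0$, and \eqref{riccati} yields the contradiction
\begin{equation*}
0\leq2z_2v'(z_2)<1-\lambda v_1+z_2v_1^2\leq1-\mu v_1+z_1v_1^2=0 . \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses give $\omega-(\beta-\alpha)-(\gamma-\alpha)=\alpha-\frac d2>0$ and $\omega\geq2\alpha+\frac12-\frac d2>1$. Hence $G_d$ is continuous in $\mathbb{R}^d$, and $G_d(\boldsymbol 0)=1$ by \eqref{gauss}. By Lemma \ref{fourier}, its Fourier transform is $\widetilde G_d$. Since $\alpha>\frac d2\geq\frac12$, Theorem \ref{positive} shows that $\widetilde G_d\geq0$. For $t>0$, Fubini's theorem gives
\begin{equation*}
\int_{\mathbb{R}^d}\widetilde G_d(\boldsymbol u)\,e^{-\pi t\|\boldsymbol u\|^2}\mathrm{d}\boldsymbol u=\int_{\mathbb{R}^d}G_d(\boldsymbol h)\,t^{-\frac d2}e^{-\pi\|\boldsymbol h\|^2/t}\,\mathrm{d}\boldsymbol h\leq\max G_d ,
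\end{equation*}
so $\widetilde G_d$ is integrable, by monotone convergence as $t\to0$. The Fourier inversion formula then holds at every point. Consequently, for any $\boldsymbol s_1,\ldots,\boldsymbol s_N\in\mathbb{R}^d$ and $b_1,\ldots,b_N\in\mathbb{R}$,
\begin{equation*}
\sum_{i,j=1}^N b_ib_j\,G_d(\boldsymbol s_i-\boldsymbol s_j)=\int_{\mathbb{R}^d}\Big|\sum_{j=1}^N b_je^{2\pi \mathrm{i}\langle\boldsymbol u,\boldsymbol s_j\rangle}\Big|^2\,\widetilde G_d(\boldsymbol u)\,\mathrm{d}\boldsymbol u\geq0 . \qedhere
\end{equation*}
\end{proof}

\begin{remark}
\label{small}
Theorem \ref{positive} holds for every $\alpha>0$. The assumption $\alpha>\frac12$ served only to ensure $k>1$ in the case $\mu\leq0$, so let $\mu\leq0$ and $0<k\leq1$. Lemma \ref{fourier} applies with $d=1$, as $\omega\geq2\alpha>0$. It gives $|y|\leq1$, because $|\widehat F|\leq\widehat F(0)$ for a nonnegative function $F$. Now take $H=z^kE-\frac14\sigma|\mu|\,z^{k-1}(1-y^2)$. This function tends to $0$ at the origin, since $1-y^2=O(z)$, and
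\begin{equation*}
H'=\frac\sigma2\,z^{k-1}\left(y^2+zy'^2\right)+\frac{\sigma|\mu|}4(1-k)z^{k-2}(1-y^2)\geq0,
\end{equation*}
with strict inequality for small $z>0$. As before, $H>0$ on $]0,+\infty[$, whereas $H\leq0$ at any positive zero of $y$.
\end{remark}

\end{document}
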